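\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\def\om{\omega}
\def\cl#1{\overline{#1}}
\def\es{\varnothing}
\def\cc{\mathfrak{c}}
\def\lrk{\leq_{RK}}
\def\nlrk{\nleq_{RK}}
\def\ulim#1{\lim\nolimits_{#1}}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Compact Sets in Homogeneous Subspaces\\ of Finite Products of F-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The nonhomogeneity of infinite extremally disconnected compact spaces goes back to Frol\'{\i}k \cite{fro1967}, and the finiteness of compact sets in extremally disconnected groups, to Arhangel'skii \cite{arh1967}. In \cite{kunen1990} Kunen showed that a product of infinite compact F-spaces is never homogeneous. In \cite{rez} Reznichenko passed from products to their subspaces. His main theorem says that if $Y$ is an F-space (for instance, an extremally disconnected space), then a homogeneous subspace of $Y^3$ contains no infinite compact set \cite[Theorem~5]{rez}. For an arbitrary finite power, he reached the same conclusion under CH \cite[Theorem~4]{rez}, and in ZFC when the homogeneous subspace is itself compact \cite[Theorem~6]{rez}. The case of $Y^4$ was left open \cite[Question~2]{rez}.

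We give a short proof which works in ZFC for any finite number of factors (Theorem~\ref{main}). It yields Theorems~5 and~6 of \cite{rez}, answers Question~2, and settles the part of Question~1 that concerns finite powers of F-spaces.

In \cite{rez} a dimension-like invariant of subsets of $Y^n$ is introduced and analyzed by means of Ramsey's theorem. It is then estimated from above by a lemma of Kunen and from below by Frol\'{\i}k's theorem on the comparability of ultrafilters, and the two estimates conflict when $n=3$. We need neither the invariant nor the theorems of Ramsey and Frol\'{\i}k. Instead, we fix one ultrafilter $q$ and choose a point of the homogeneous subspace with as many coordinates as possible that are not nontrivial $q$-limits. An infinite compact set then produces a point with one more such coordinate.

This extremal choice is the new step. Using Kunen's lemma \cite[Lemma~4]{kunen1990} to freeze coordinates of a sequence is an idea of \cite{kunen1990} and \cite[Proposition~19]{rez}. We prove the lemma in the form we need (Proposition~\ref{kl}), so the only nonelementary fact quoted in the proof of Theorem~\ref{main} is Kunen's theorem on the existence of weak $P$-points, which \cite{rez} uses in a stronger form.

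The last two sections are not needed for Theorem~\ref{main}; they treat the other principal results of \cite{rez}. In \cite{gs} Groznova and Sipacheva extended Kunen's lemma to wider classes of spaces, and to $\beta\om$ spaces for special ultrafilters. With such an extension, our argument gives the finite-product theorem for $\beta\om$ spaces from a single $P$-point in place of CH (Theorem~\ref{bwfin}). We also recover the CH theorem on countable powers (Theorem~\ref{bwcount}). Finally, we show that the homogeneous countably compact spaces with nonpseudocompact product constructed in \cite{rez}, in answer to a question of \cite{cm1985}, can be obtained without incomparable ultrafilters (Theorem~\ref{example}).

\section{Conventions, Terminology, and Notation}

By a space we mean a Tychonoff space. We write $\om$ for the set of nonnegative integers, $\om^*=\beta\om\setminus\om$ for the space of free ultrafilters on $\om$, and $\cc$ for $2^\om$. The projection of a product onto its $i$th factor is $\pi_i$.

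An \emph{F-space} is a space in which every bounded continuous real function on a cozero set extends continuously to the whole space. Extremally disconnected spaces have this property \cite{gj}. Sets $A$ and $B$ are \emph{separated} if $\cl A\cap B=A\cap\cl B=\es$.

We call a sequence \emph{discrete} if it is one-to-one and its range is a discrete subspace. Every infinite space contains a discrete sequence. By regularity, the terms of a discrete sequence have pairwise disjoint open neighborhoods.

For $q\in\beta\om$, the equality $x=\ulim q x_m$ means that $\{m: x_m\in U\}\in q$ for every neighborhood $U$ of $x$. These \emph{$q$-limits} always exist in compact spaces and are preserved by continuous maps. For $f\colon\om\to\om$, we have $\beta f(q)=\{S\subset\om: f^{-1}(S)\in q\}$, and $p\lrk q$ means that $p=\beta f(q)$ for some $f$. Thus, an ultrafilter has at most $\cc$ predecessors in this order. A point $p\in\om^*$ is a \emph{weak $P$-point} if it is not in the closure of any countable subset of $\om^*\setminus\{p\}$.

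\begin{definition}
Let $q\in\om^*$. A point $y$ of a space $Y$ is \emph{$q$-isolated} in $Y$ if $\{m: y_m=y\}\in q$ whenever $(y_m)_{m\in\om}$ lies in a compact subset of $Y$ and $y=\ulim q y_m$.
\end{definition}

\section{F-Spaces and Ultrafilters}

The first two statements are standard.

\begin{assertion}\label{sep}
Countable separated subsets $A$ and $B$ of an F-space $Y$ have disjoint closures.
\end{assertion}

\begin{proof}
For each $a\in A$, take a continuous function $Y\to[0,1]$ which equals $1$ at $a$ and vanishes on $B$. Summing these functions with summable positive weights, we get a continuous $f$ which is positive on $A$ and zero on $B$. Likewise, there is a continuous $g$ which is positive on $B$ and zero on $A$. The sign of $f-g$ is continuous on the cozero set of $f-g$, so it extends continuously to $Y$. The extension equals $1$ on $\cl A$ and $-1$ on $\cl B$.
\end{proof}

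\begin{assertion}\label{emb}
If a discrete sequence $(d_n)_{n\in\om}$ lies in a compact subset of an F-space $Y$, then the map $\varphi\colon\beta\om\to Y$, $\varphi(r)=\ulim r d_n$, is an embedding.
\end{assertion}

\begin{proof}
The map $\varphi$ is the continuous extension of $n\mapsto d_n$. Distinct ultrafilters contain disjoint subsets of $\om$. The images of these subsets are separated, and so they have disjoint closures. Hence $\varphi$ is one-to-one.
\end{proof}

\begin{proposition}[Kunen, \cite{kunen1978}]\label{wp}
There are $2^{\cc}$ weak $P$-points in $\om^*$.
\end{proposition}

\begin{proposition}[{cf.\ Kunen, \cite[Lemma~4]{kunen1990}}]\label{kl}
Let $p,q\in\om^*$, where $p$ is a weak $P$-point and $p\nlrk q$. If a discrete sequence $(d_n)_{n\in\om}$ lies in a compact subset of an F-space $Y$, then $y=\ulim p d_n$ is $q$-isolated in $Y$.
\end{proposition}

\begin{proof}
Suppose that $y=\ulim q e_m$ and $e_m\ne y$ for all $m$ in some $T\in q$. Take disjoint open sets $U_n\ni d_n$ and a map $f\colon\om\to\om$ such that $f(m)=n$ whenever $e_m\in U_n$. Since $\beta f(q)\ne p$, there is an $S\in p$ with $f^{-1}(S)\notin q$. Put
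\[
D=\{d_n: n\in S\},\qquad E=\{e_m: m\in T\setminus f^{-1}(S)\}.
\]
Then $y\in\cl D\cap\cl E$ and $y\notin E$. Moreover, $D\cap\cl E=\es$, because $E$ misses the open set $\bigcup_{n\in S}U_n$.

The sets $D$ and $E\setminus\cl D$ are separated, so $y$ is not in the closure of $E\setminus\cl D$ by Statement~\ref{sep}. The set $E\cap\cl D$ lies in $\cl D\setminus(D\cup\{y\})$, so it is the image of a countable subset of $\om^*\setminus\{p\}$ under the embedding $\varphi$ of Statement~\ref{emb}. As $p$ is a weak $P$-point, $y=\varphi(p)$ is not in the closure of $E\cap\cl D$ either. This contradicts $y\in\cl E$.
\end{proof}

\begin{cor}\label{iso}
Let $q\in\om^*$. Every infinite compact subset of an F-space $Y$ contains a point which is $q$-isolated in $Y$.
\end{cor}

\begin{proof}
Since $q$ has at most $\cc$ predecessors, Proposition~\ref{wp} gives a weak $P$-point $p\nlrk q$. Take the $p$-limit of a discrete sequence in the given set.
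\end{proof}

\section{Homogeneous Subspaces of Finite Products}

\begin{theorem}\label{main}
Let $Y_1,\dots,Y_n$ be F-spaces, and let $X$ be a homogeneous subspace of $Y_1\times\dots\times Y_n$. Then every compact subset of $X$ is finite.
\end{theorem}

\begin{proof}
Suppose that $X$ has an infinite compact subset. Fix $q\in\om^*$, put
\[
I(z)=\{i: \pi_i(z)\text{ is $q$-isolated in }Y_i\}\qquad\text{for }z\in X,
\]
and choose $x\in X$ with $|I(x)|$ as large as possible.

Take a one-to-one sequence in an infinite compact subset of $X$, and move its $q$-limit to $x$ by a homeomorphism of $X$. We obtain a compact set $K\subset X$ and a one-to-one sequence $(x_m)_{m\in\om}$ in $K$ with $x=\ulim q x_m$. Consider the compact set
\[
L=\{z\in K: \pi_i(z)=\pi_i(x)\text{ for all }i\in I(x)\}.
\]
For each $i\in I(x)$, we have $\{m:\pi_i(x_m)=\pi_i(x)\}\in q$. Hence $\{m: x_m\in L\}\in q$, and $L$ is infinite.

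It follows that $\pi_j(L)$ is infinite for some $j$, and clearly $j\notin I(x)$. By Corollary~\ref{iso}, there is a $z\in L$ such that $\pi_j(z)$ is $q$-isolated in $Y_j$. Then $I(z)\supset I(x)\cup\{j\}$, contrary to the choice of $x$.
\end{proof}

\begin{cor}
Let $Y$ be an F-space, in particular, an extremally disconnected space, and let $n\geq 1$. Then no homogeneous subspace of $Y^n$ contains an infinite compact set, and no infinite compact subspace of $Y^n$ is homogeneous.
\end{cor}

\section{Products of $\beta\om$ Spaces}

Following van Douwen \cite{vd}, we call $Y$ a \emph{$\beta\om$ space} if $\cl D$ is homeomorphic to $\beta\om$ for every countably infinite discrete $D\subset Y$ with compact closure. Such a homeomorphism takes $D$, the set of isolated points of $\cl D$, onto $\om$. Therefore, disjoint subsets of $D$ have disjoint closures, and Statement~\ref{emb} holds for $\beta\om$ spaces.

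An ultrafilter $q\in\om^*$ is a \emph{$P$-point} (is \emph{selective}) if, whenever a member of $q$ is partitioned into sets not in $q$, it has a subset $T\in q$ meeting each piece in a finite set (in at most one point). Selective ultrafilters are $P$-points, and $P$-points are weak $P$-points. Under CH, there are uncountably many pairwise $\lrk$-incomparable selective ultrafilters (see \cite{cn}).

The next two assertions are variants of results in \cite{rez,gs}.

\begin{assertion}\label{disc}
Suppose that $q$ is a $P$-point, $y=\ulim q e_m$ in a space $Y$, and $M=\{m:e_m\ne y\}\in q$. Then $M$ has a subset $T\in q$ for which $\{e_m:m\in T\}$ is discrete. If $q$ is selective, then the points $e_m$, $m\in T$, can also be taken distinct.
\end{assertion}

\begin{proof}
As in Statement~\ref{sep}, take a continuous $g\colon Y\to[0,1]$ with $g(y)=0$ and $g(e_m)>0$ for $m\in M$. The sets $\{m: 2^{-k-1}<g(e_m)\le 2^{-k}\}$, $k\in\om$, partition $M$, and none of them belongs to $q$. Choose $T$ for this partition. For each $\varepsilon>0$, the open set $\{g>\varepsilon\}$ contains $e_m$ for only finitely many $m\in T$, which gives discreteness. In the selective case, the numbers $g(e_m)$, $m\in T$, are distinct.
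\end{proof}

\begin{proposition}\label{klbw}
If $q$ is a $P$-point, then Proposition~\ref{kl} and Corollary~\ref{iso} hold for $\beta\om$ spaces.
\end{proposition}

\begin{proof}
In the proof of Proposition~\ref{kl}, the sequence $(e_m)$ lies in a compact set, and by Statement~\ref{disc} we may assume that $\{e_m:m\in T\}$ is discrete. Then $D$ and $E\setminus\cl D$ are separated discrete sets, so their union is a discrete set with compact closure. Hence they have disjoint closures. This replaces the appeal to Statement~\ref{sep}; nothing else changes.
\end{proof}

The proof of Theorem~\ref{main} uses only that the factors satisfy Corollary~\ref{iso} for one and the same $q$. So we have the following extension of \cite[Theorem~4]{rez}.

\begin{theorem}\label{bwfin}
If there is a $P$-point, then every compact subset of a homogeneous subspace of a finite product of $\beta\om$ spaces is finite.
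\end{theorem}

For countable products, we keep the pigeonhole argument of \cite{rez}.

\begin{theorem}[{Reznichenko, \cite[Theorem~3]{rez}}]\label{bwcount}
\textup{(CH)} If $Y$ is a $\beta\om$ space and $X\subset Y^\om$ is homogeneous, then every compact subset of $X$ is metrizable.
\end{theorem}

\begin{proof}
Suppose that $K\subset X$ is compact and nonmetrizable. Then some $\pi_j(K)$ is infinite, so $K$ contains a sequence whose $j$th coordinates form a discrete sequence. By Statement~\ref{emb}, it has no convergent subsequence. Fix $x\in X$ and an uncountable set $C$ of pairwise incomparable selective ultrafilters.

Let $r\in C$. By homogeneity, $x=\ulim r x_m$ for a sequence which lies in a compact set and has no convergent subsequence. Some coordinate $\pi_{i(r)}(x)$ is not $r$-isolated. Indeed, otherwise all the sets $\{m:\pi_i(x_m)=\pi_i(x)\}$ belong to $r$, and $(x_m)$ converges along an infinite set almost contained in each of them.

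By Statement~\ref{disc}, $\pi_{i(r)}(x)$ is the limit of a discrete sequence, lying in a compact set, along an isomorphic copy of $r$. By Proposition~\ref{klbw}, this point is $q$-isolated for all $q\in C\setminus\{r\}$. Thus, $r\mapsto i(r)$ is an injection of $C$ into $\om$, which is impossible.
\end{proof}

The following part of \cite[Question~1]{rez} is not settled here.

\begin{question}
Can the set-theoretic assumptions be dropped from Theorems~\ref{bwfin} and~\ref{bwcount}? Can CH be dropped from Theorem~\ref{bwcount} when $Y$ is an F-space?
\end{question}

\section{Products of Homogeneous Spaces}

A space is \emph{$p$-compact} if all its sequences have $p$-limits. It is \emph{sequentially $q$-compact} \cite{rez} if each infinite subset contains an infinite set in which every one-to-one sequence has a $q$-limit in the space. For $p,q\in\om^*$, both properties imply countable compactness, and the first is preserved by products.

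The construction below is that of \cite{rez1996,rez}. Our only change is that $q$ is found by counting, rather than in a family of $2^\cc$ incomparable ultrafilters. For a nonempty space $Z$, let $H(Z)\subset Z^{Z\times\om_1}$ consist of all $h$ such that $h(z,\alpha)=z$ for all but countably many pairs $(z,\alpha)$.

\begin{assertion}[Reznichenko, \cite{rez1996,rez}]\label{hom}
The space $H(Z)$ is homogeneous and maps continuously onto $Z$. Every countable subset of $H(Z)$ or of $H(Z)^\om$ lies in a subspace homeomorphic to $Z^\om$.
\end{assertion}

\begin{proof}
Any projection maps $H(Z)$ onto $Z$. Given countably many elements of $H(Z)$, there is a countably infinite set $C\subset Z\times\om_1$ outside which they all satisfy $h(z,\alpha)=z$. The functions with this property form a copy of $Z^\om$, whence the last assertion.

Take such a $C$ for two elements $h$ and $h'$. For each $v\in h(C)\cup h'(C)$, add to $C$ countably infinitely many new pairs $(v,\alpha)$. On the enlarged set, $h$ and $h'$ take the same values, each infinitely often. Hence $h'=h\circ\sigma$ for a permutation $\sigma$ which moves only countably many pairs, and $g\mapsto g\circ\sigma$ is a self-homeomorphism of $H(Z)$.
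\end{proof}

\begin{theorem}[{Reznichenko, \cite[Theorem~1]{rez}}]\label{example}
Given $p\in\om^*$, one can find $q\in\om^*$, a homogeneous $p$-compact space $X$, and a homogeneous sequentially $q$-compact space $Y$ such that $Y^\om$ and all powers of $X$ are countably compact, while $X\times Y$ is not pseudocompact.
\end{theorem}

\begin{proof}
Closing $\om$ under $p$-limits in $\om_1$ steps, we get a $p$-compact set $X_0\subset\beta\om$ with $\om\subset X_0$ and $|X_0|\le\cc$. The points of $X_0$ have at most $\cc$ predecessors in all, so some $q\in\om^*$ is not among them. Put $Y_0=\om\cup(\beta\om\setminus X_0)$.

Let $(d_n)$ be a sequence in $Y_0$ with a discrete tail. Choose disjoint sets $A_n\in d_n$ for large $n$ and a map $f\colon\om\to\om$ equal to $n$ on $A_n$. Then $\beta f(\ulim q d_n)=\ulim q n=q$, so $\ulim q d_n\notin X_0$. Thus, $(d_n)$ has a $q$-limit in $Y_0$.

By diagonalization, every infinite subset of $Y_0^\om$ contains an infinite set $L$ such that each projection is, on a cofinite part of $L$, either constant or one-to-one with discrete image. By the preceding paragraph, every one-to-one sequence in $L$ has a $q$-limit. So $Y_0^\om$ is sequentially $q$-compact.

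Let $X=H(X_0)$ and $Y=H(Y_0)$. By Statement~\ref{hom}, these spaces are homogeneous, $X$ (and hence each of its powers) is $p$-compact, and both $Y$ and $Y^\om$ are sequentially $q$-compact. Finally, $X\times Y$ maps continuously onto $X_0\times Y_0$. The latter space is not pseudocompact, because it meets the diagonal of $\beta\om\times\beta\om$ in the infinite clopen discrete set $\{(n,n):n\in\om\}$.
\end{proof}

\end{document}
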